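\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GInd}{GInd}
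\DeclareMathOperator{\MT}{MTDer}
\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Parabolic Induction for All Non-Critical Blocks]{Graded and Geometric Parabolic Induction:\\ Singular, Non-Integral and Kac--Moody Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Eberhardt's geometric parabolic induction of stratified mixed Tate motives lifts parabolic induction on the derived category of every block of category $\cO$ of a complex reductive Lie algebra. This was known for regular integral blocks, and for singular integral blocks after replacing both functors by direct sums of copies. We also show that parabolic induction is gradable on every non-critical block of every symmetrizable Kac--Moody algebra, and that its graded lift is unique up to shift.

Both results come from identifying the left adjoint of parabolic induction with the restriction of Braden--MacPherson sheaves to a subgraph.
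\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Graded Parabolic Induction}
Let $\g$ be a complex symmetrizable Kac--Moody algebra, for instance a reductive Lie algebra, with Cartan subalgebra $\h$. Let $\mathfrak p$ be a standard parabolic subalgebra with Levi factor $\lv$. The blocks of category $\cO$ are indexed by linkage classes $\Lambda\subset\h^*$, which we also call blocks. A block is \emph{non-critical} if no imaginary root takes part in linking its elements. In finite dimension every block is non-critical. For a block $\Lambda'\subset\Lambda$ of $\lv$ we study the functor
$$\Ind:\cO_{\Lambda'}(\lv)\to\cO_\Lambda(\g),\qquad N\mapsto U(\g)\otimes_{U(\mathfrak p)}N.$$

\begin{theorem*}[Theorem \ref{thm:graded}]
Let $\Lambda$ be any non-critical block. There is an exact functor $\Ind^\Z$, commuting with the shift of grading, such that the square
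\begin{center}
\begin{tikzcd}
\cO^\Z_{\Lambda'}(\lv)\arrow[r,"\Ind^\Z"]\arrow[d,"v"]&\cO^\Z_\Lambda(\g)\arrow[d,"v"]\\
\cO_{\Lambda'}(\lv)\arrow[r,"\Ind"]&\cO_\Lambda(\g)
\end{tikzcd}
\end{center}
commutes up to natural isomorphism. It is unique up to isomorphism and shift, and it is compatible with induction in stages.
\end{theorem*}

The graded category $\cO^\Z$ and the forgetful functor $v$ are defined by means of moment graphs, following Fiebig \cite{Fie08}; compare \cite{SVV} for affine $\g$. For reductive $\g$ they are those of \cite{Soe90} and \cite{BGS}. Eberhardt \cite{Ebe} proved that $\Ind$ is gradable, in the sense of \cite{Str}, when $\g$ is reductive and $\Lambda$ is integral. Here $\Lambda$ may be singular and non-integral, it need not contain a dominant or an antidominant weight, and $\lv$ may be infinite dimensional.

\subsection{Geometric Parabolic Induction}
Suppose that $\g$ is reductive. The integral coroots of $\Lambda$ are the roots of a subgroup $G$ of the Langlands dual group. The singularity of $\Lambda$ and the subalgebra $\mathfrak p$ determine parabolic subgroups $Q$ and $P$ of $G$. The blocks $\Lambda'\subset\Lambda$ correspond to the $P$-orbits $PwQ/Q$, where $w$ is shortest in its double coset. Each orbit fibres over a partial flag variety of $P$:
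$$P/Q_w\xleftarrow{\ \pr\ }PwQ/Q\xrightarrow{\ h\ }G/Q.$$
Eberhardt's \emph{geometric parabolic induction} is the functor $\GInd_w=h_*\pr^!$ between the categories of stratified mixed Tate motives of Soergel--Wendt \cite{SW}.

\begin{theorem*}[Theorem \ref{thm:main} and Proposition \ref{prop:compare}]
For all blocks $\Lambda'\subset\Lambda$ the diagram of triangulated functors
\begin{center}
\begin{tikzcd}[column sep=2.4cm]
\MT_{(B)}(P/Q_w)\arrow[r,"\GInd_w"]\arrow[d,"\wr"]&\MT_{(B)}(G/Q)\arrow[d,"\wr"]\\
D^b(\cO^{\Z,ev}_{\Lambda'}(\lv))\arrow[r,"\Ind^\Z\langle2\ell(w)\rangle"]\arrow[d,"v"]&D^b(\cO^{\Z,ev}_\Lambda(\g))\arrow[d,"v"]\\
D^b(\cO_{\Lambda'}(\lv))\arrow[r,"\Ind"]&D^b(\cO_\Lambda(\g))
\end{tikzcd}
\end{center}
commutes up to natural isomorphism. For integral $\Lambda$ the vertical composites are the functors used in \cite{Ebe}.
\end{theorem*}

The main theorem of \cite[\S4.2]{Ebe} concerns integral blocks. It compares $\Ind^{\oplus n}$ with a sum of $n$ shifted copies of $\GInd_w$, where $n=|W_P\cap wW_Qw^{-1}|$. For regular integral blocks $n=1$. For the other integral blocks the sum is removed there on the abelian hearts, and a route to the derived statement through enhancements is sketched but not carried out. The theorem above removes both the sum and the integrality assumption. Its proof does not need an enhancement of $\GInd_w$.

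\subsection{Soergel Modules and Moment Graphs}
A non-critical block $\Lambda$ is the vertex set of a moment graph, in which $\Lambda'$ spans a full subgraph. Projective modules exist after passing to truncations $T\subset\Lambda$ and $T'\subset\Lambda'$, which we take with $T'\subset T$.

\begin{theorem*}[Theorems \ref{thm:loc} and \ref{thm:res}]
There are equivalences between deformed projective modules and Braden--MacPherson sheaves under which the left adjoint of $\Ind$ is the restriction of sheaves from $T$ to $T'$.
\end{theorem*}

For reductive $\g$ this describes $\Ind$ on singular Soergel modules without the direct sum that remains in \cite[\S2.5]{Ebe}; see Corollary \ref{cor:soergel}.

That projectives correspond to Braden--MacPherson sheaves is a theorem of Fiebig \cite{Fie08}. His structure functor \cite{Fie06} is built from a dominant or an antidominant weight of $\Lambda$. We keep his method of localizing in codimension one, but use Whittaker coinvariants as the structure functor. They require no such weight and visibly commute with $\Ind$. The link between Whittaker functors and Soergel's functor goes back to Backelin \cite{Bac}. What makes them usable here is Proposition \ref{prop:key}: a nondegenerate character of $\n^-$ vanishes on no nonzero singular vector of a non-critical Verma module.

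Several related results are known for regular integral blocks. Grojnowski--Haiman \cite{GH} proved positivity for the restriction of Kazhdan--Lusztig basis elements to a coset. Mazorchuk--Srivastava \cite{MS} recently explained this by parabolic induction into the principal block; see also \cite{CMZ} for subquotients of that block. In the Hecke category, the adjoints of induction from the identity coset are described as restriction functors in \cite{San}.

We do not treat critical blocks, and we make no claim about Koszulity in the Kac--Moody case. The motivic statement is proved for reductive $\g$ only.

\subsection{Conventions}
Functors are $\C$-linear. The shift of a graded module is $(M\langle n\rangle)^i=M^{i+n}$, and $\Hom^\bullet$ is the sum of the spaces of homogeneous morphisms of all degrees. We grade $S=\operatorname{Sym}(\h)$ by putting $\h$ in degree $2$. Its completion at the ideal generated by $\h$ is $R$, with residue field $\C$ and fraction field $K$. A \emph{singular vector} is a weight vector killed by $\n^+$. Verma flags are finite. An \emph{ideal} of a poset is a downward closed subset.

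\section{Category $\cO$ and Parabolic Induction}

\subsection{Setup}
Let $\g=\n^-\oplus\h\oplus\n^+$ be the Kac--Moody algebra of a symmetrizable generalized Cartan matrix. It has Chevalley generators $e_i,f_i$, positive roots $\Phi^+$ and a nondegenerate invariant form $(-,-)$. The simple roots $\alpha_i$ are linearly independent, and so are the simple coroots. We allow $\h$ to be larger than a minimal realization. Then reductive Lie algebras are included, and so is the Levi factor $\lv\supset\h$ of a standard parabolic $\mathfrak p=\lv\oplus\mathfrak u$. Fix $\rho$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. We use it for the dot action of both $\g$ and $\lv$.

Write $\mu\to\nu$ if there are $\beta\in\Phi^+$ and an integer $n\geq1$ with
\begin{equation}\label{eq:KK}
\nu=\mu-n\beta,\qquad 2(\mu+\rho,\beta)=n(\beta,\beta).
\end{equation}
Write $\nu\preceq\mu$ if there is a chain of arrows from $\mu$ to $\nu$. By \cite{KK}, this holds if and only if the simple module $L(\nu)$ occurs in the Verma module $\Delta(\mu)$. The connected components of the poset $(\h^*,\preceq)$ are the \emph{blocks}. A block is \emph{non-critical} if only real roots $\beta$ occur in \eqref{eq:KK} for its elements.

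From now on $\Lambda$ is a non-critical block. Its \emph{moment graph} has vertex set $\Lambda$. The edges are the arrows $\mu\to\nu=s_\beta\cdot\mu$, labelled by $\beta^\vee\in S$. Distinct edges at a vertex have non-proportional labels.

A root of $\g$ in the span of the roots of $\lv$ is a root of $\lv$. Hence a block $\Lambda'$ of $\lv$ that meets $\Lambda$ is non-critical, and its moment graph is a full subgraph of that of $\Lambda$.

\subsection{Deformed Category $\cO$}
Let $A$ be a localization or a quotient of $R$ at a prime ideal, or the corresponding residue field. Let $\tau:\h\to A$ be the obvious map. The category $\cO_A$ consists of the $\g\otimes A$-modules $M=\bigoplus_{\nu\in\h^*}M_\nu$ such that $\h$ acts on $M_\nu$ by $\nu+\tau$, each $M_\nu$ is finitely generated over $A$, and the weights lie below finitely many weights in the dominance order $\leq$. Its Verma modules are $\Delta_A(\mu)$, with generators $v_\mu$. We put $\cO=\cO_\C$.

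A \emph{truncation} of $\Lambda$ is a set $T=\{\mu\in\Lambda\mid\mu\leq\xi\}$ with $\xi\in\h^*$. It is an ideal, and only finitely many of its elements lie above a given one. Let $\cO_{A,T}$ consist of the modules whose simple subquotients have highest weights in $T$. The block $\cO_\Lambda$ is the directed union of the categories $\cO_T=\cO_{\C,T}$.

Consider \eqref{eq:KK} for the weight $\mu+\tau$ over the residue field $k(\mathfrak q)$ of a prime $\mathfrak q\subset R$. It says that
$$2(\mu+\rho,\beta)-n(\beta,\beta)+2(\tau,\beta)\in\mathfrak q.$$
The constant term must vanish, and then $(\tau,\beta)\in\mathfrak q$. So the blocks over $k(\mathfrak q)$ of the weights in $\Lambda+\tau$ are non-critical. They are the components of the graph formed by the edges with label in $\mathfrak q$.

We use the following standard facts; see \cite[\S2]{Fie03} and \cite{Fie06}.
\begin{enumerate}
\item[(O1)] The category $\cO_A$ decomposes according to the blocks over the residue field of $A$. In particular, a module with a Verma flag over $K$ is a direct sum of simple Verma modules.
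\item[(O2)] The functor $M\mapsto M_\nu$ on $\cO_{R,T}$ is represented by a projective object $P^{[\nu]}$. Let $\cP_T$ be the category of summands of finite sums of these objects. Every object of $\cP_T$ is a finite sum of projective covers $P(\mu)$ of simple modules $L(\mu)$ with $\mu\in T$. The module $P(\mu)$ has a Verma flag in which $\Delta_R(\nu)$, for $\nu\in T$, occurs $[\Delta(\nu):L(\mu)]$ times.
\item[(O3)] For $P\in\cP_T$, the module $P\otimes_RA$ is projective in $\cO_{A,T}$. For $M\in\cO_{R,T}$ we have $\Hom(P,M)\otimes_RA=\Hom(P\otimes_RA,M\otimes_RA)$. If $M$ has a Verma flag, then $\Hom(P,M)$ is free of finite rank over $R$.
\item[(O4)] The functor $M\mapsto\Hom(-,M)$ identifies $\cO_T$ with the category of contravariant $R$-linear functors from $\cP_T$ to finite dimensional $\C$-vector spaces.
\end{enumerate}
By (O1) there are no nonzero maps between distinct Verma modules over $R$. By (O2) it follows that $\Ext^1(\Delta_R(\nu),\Delta_R(\mu))=0$ unless $\nu\prec\mu$, so Verma flags can be reordered. Thus, for an ideal $U\subset T$, each $P\in\cP_T$ has a quotient $P_U$ with a Verma flag made of exactly the subquotients indexed by $U$. It is the image of $P$ in the $U$-part of $P\otimes_RK$.

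\subsection{Whittaker Coinvariants}
Let $\psi:U(\n^-)\to\C$ be the character with $\psi(f_i)=1$ for all $i$, and put
$$\V M=\C_\psi\otimes_{U(\n^-)}M.$$
For an $R$-module $N$ we identify $\V(\Delta_R(\mu)\otimes_RN)$ with $N$, and we also write $\psi$ for the projection onto it. Verma modules are free over $U(\n^-)$, so $\V$ is exact on modules with Verma flags.

The next proof combines the complex powers of Malikov--Feigin--Fuchs \cite{MFF} with the $\mathfrak{sl}_2$-argument behind Enright's completions \cite{Enr}.

\begin{proposition}\label{prop:key}
Let $k\supset\C$ be a field and let $\mu\in\h^*\otimes k$ lie in a non-critical block. If $0\neq u\in U(\n^-)\otimes k$ and $uv_\mu\in\Delta(\mu)$ is singular, then $\psi(u)\neq0$.
\end{proposition}

\begin{proof}
Let $\nu=\mu-\gamma$ be the weight of $uv_\mu$. We use induction on the height of $\gamma$, for all $\mu$ at once. The case $\gamma=0$ is clear, so let $\gamma\neq0$.

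We claim that $\langle\gamma,\alpha_i^\vee\rangle>0$ for some $i$. Suppose not. Write $\gamma=\gamma_1+\gamma_2$, where $\gamma_1$ is the part of $\gamma$ on one connected component of its support. Then $\langle\gamma_1,\alpha_i^\vee\rangle\leq0$ for all $i$, so $\gamma_1$ is an imaginary root by \cite[Theorem 5.4]{Kac}. Let $\lv_1$ be the Levi subalgebra given by the support of $\gamma_1$. The space $\Delta(\mu)_{\mu-\gamma_2}$ consists of $\lv_1$-singular vectors, and $uv_\mu$ lies in the $\lv_1$-module that it generates. The Casimir operator of $\lv_1$ therefore gives
$$2(\mu-\gamma_2+\rho,\gamma_1)=(\gamma_1,\gamma_1).$$
Since $(\gamma_1,\gamma_2)=0$, the block of $\mu$ is critical. This proves the claim.

Fix such an $i$. Put $f=f_i$, $a=\langle\mu+\rho,\alpha_i^\vee\rangle$ and $b=\langle\nu+\rho,\alpha_i^\vee\rangle$. Then $a-b$ is a positive integer.

The weight $s_i\cdot\mu$ is again non-critical. If $a\in\Z$, it lies in the block of $\mu$. If $a\notin\Z$, then $\alpha_i$ does not occur in \eqref{eq:KK} for either block. As $s_i$ permutes the other positive roots, it maps one block to the other, together with their arrows.

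\emph{Case 1: $b$ is not a negative integer.} Since $\operatorname{ad}f$ is locally nilpotent, we may invert $f$ in $U(\g)$ and in $U(\n^-)$. For $z\in k$ the formula
$$\Theta_z(x)=\sum_{j\geq0}\binom zj(\operatorname{ad}f)^j(x)f^{-j}$$
defines an automorphism of both localizations. It equals $f^zxf^{-z}$ for $z\in\Z$, and $\Theta_z\Theta_{z'}=\Theta_{z+z'}$; compare \cite[Lemma 4.3]{Mat}.

Let $M=\Delta(\mu)[f^{-1}]$. Let $f^zM$ be the module of symbols $f^zm$ with action $xf^zm=f^z\Theta_{-z}(x)m$. It depends only on $z$ modulo $\Z$. If $m$ is singular of weight $\eta$, then $f^zm$ has weight $\eta-z\alpha_i$, is killed by $e_j$ for $j\neq i$, and satisfies
$$e_if^zm=z\bigl(\langle\eta+\rho,\alpha_i^\vee\rangle-z\bigr)f^{z-1}m.$$
Indeed, these identities are polynomial in $z$ and hold for positive integers.

Thus $v'=f^av_\mu$ and $f^buv_\mu$ are nonzero singular vectors in $f^aM=f^bM$, of weights $s_i\cdot\mu$ and $s_i\cdot\nu$. The vector $v'$ generates $f^aM$ freely over $U(\n^-)[f^{-1}]\otimes k$. Hence $f^aM=\Delta(s_i\cdot\mu)[f^{-1}]$, and
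$$f^buv_\mu=u'v',\qquad u'=\Theta_b(u)f^{b-a}.$$
The operator $f$ is locally nilpotent on $f^aM/\Delta(s_i\cdot\mu)$. The image of $u'v'$ in this quotient is singular, with $\alpha_i^\vee$-eigenvalue $-b-1\notin\Z_{\geq0}$. So this image is zero, which means that $u'\in U(\n^-)\otimes k$.

The weight of $u'$ is $-s_i\gamma$, and $s_i\gamma$ has smaller height than $\gamma$. Hence $\psi(u')\neq0$. Finally, $\psi$ extends to the localization and kills commutators, so $\psi(u)=\psi(u')$.

\emph{Case 2: $b=-m$ for an integer $m>0$.} Then $a\in\Z$. Put $c=\max(-a,0)$ and $\mu^+=\mu+c\alpha_i$. We have $c<m$, and $v_\mu\mapsto f^cv_{\mu^+}$ embeds $\Delta(\mu)$ in $\Delta(\mu^+)$.

Restrict $\Delta(\mu^+)$ to the $\mathfrak{sl}_2$ of $\alpha_i$. It is the tensor product of a sum of finite dimensional modules with the Verma module of highest weight $|a|-1\geq-1$. So it is a direct sum of projective objects of category $\cO$ for $\mathfrak{sl}_2$.

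In such a sum, every singular vector of weight $-m-1$ is $f^m$ times a singular vector. To see this, note that only two indecomposable projectives have the relevant central character. One is the Verma module of highest weight $m-1$, where the assertion is clear. The other is a nonsplit extension of the Verma module of highest weight $-m-1$ by the first, and a singular vector of weight $-m-1$ outside the submodule would split it.

Therefore $uf^cv_{\mu^+}=f^mu''v_{\mu^+}$ for a weight vector $u''v_{\mu^+}$ killed by $e_i$. The other $e_j$ commute with the injective operator $f$, so this vector is singular. The height attached to $u''$ is $\operatorname{ht}\gamma+c-m<\operatorname{ht}\gamma$. By induction, $\psi(u)=\psi(u'')\neq0$.
\end{proof}

\begin{remark}
It follows that the space of homomorphisms between two Verma modules in $\cO_\Lambda$ has dimension at most one. For blocks with a dominant or antidominant weight this is due to Kashiwara--Tanisaki and Fiebig; see \cite{Fie06}. It fails at the critical level of an affine algebra, so the hypothesis of the proposition cannot be dropped.
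\end{remark}

\begin{corollary}\label{cor:faithful}
\leavevmode
\begin{enumerate}
\item Let $\mu\in\Lambda$ and let $N$ be an $R$-module. A singular vector of $\Delta_R(\mu)\otimes_RN$ that is killed by $\psi$ is zero.
\item Let $M\in\cO_R$, and let $M'\in\cO_\Lambda$ have a Verma flag over $\C$. Then $\V$ is injective on $\Hom(M,M')$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The singular vectors of a fixed weight that are killed by $\psi$ form a left exact functor of $N$. It commutes with directed unions. It vanishes on each $k(\mathfrak q)$ by Proposition \ref{prop:key}, hence on each $R/\mathfrak q$. Every finitely generated module is filtered by modules $R/\mathfrak q$, so the functor is zero.

(2) The image of a nonzero map to $\Delta(\mu)$ contains a nonzero singular vector. So (1) settles the case $M'=\Delta(\mu)$. The general case follows by induction on the Verma flag, using the exactness of $\V$ on it.
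\end{proof}

\begin{lemma}\label{lem:edge}
Let $E:\mu\to\nu$ be an edge with label $t$, and put $D=R_{(t)}$.
\begin{enumerate}
\item There is a unique homomorphism $\theta_E:\Delta_{R/t}(\nu)\to\Delta_{R/t}(\mu)$ with $\V\theta_E=\mathrm{id}$.
\item The $D$-module $\Ext^1(\Delta_D(\nu),\Delta_D(\mu))$ has length one. It is generated by the class of
$$X_E=\{(y,y')\in\Delta_D(\mu)\oplus\Delta_D(\nu)\mid y\equiv\theta_Ey'\bmod t\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{KK}, the Shapovalov form on $\Delta_R(\mu)_{\mu-\eta}$ has determinant
$$\prod_{\beta\in\Phi^+}\prod_{n\geq1}\bigl(2(\mu+\tau+\rho,\beta)-n(\beta,\beta)\bigr)^{\dim\g_\beta\cdot p(\eta-n\beta)}$$
up to a nonzero scalar, where $p$ is Kostant's partition function. The only factor divisible by $t$ is the one with $\mu-n\beta=\nu$. So the determinant has $t$-adic valuation one in weight $\nu$, and valuation zero in all higher weights.

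(1) Let $k=D/t$, the fraction field of $R/t$. Over $k$ the radical of the form is nonzero in weight $\nu$ and zero in higher weights. So it contains a nonzero singular vector $x$ of weight $\nu$. By Corollary \ref{cor:faithful}(1) we may assume that $\psi(x)=1$. The image of $x$ in $\Delta_R(\mu)\otimes_R\bigl(k/(R/t)\bigr)$ is singular and killed by $\psi$, hence zero. Thus $x\in\Delta_{R/t}(\mu)$, and $x$ defines $\theta_E$. The same corollary gives uniqueness.

(2) Every extension splits over $K$. So the $\Ext$-module is a quotient of $\Hom(\Delta_D(\nu),\Delta_D(\mu)\otimes_DK/D)$. This module lies in the kernel of the Shapovalov map on $\Delta_D(\mu)_\nu\otimes_DK/D$, and that kernel has length one. The module $X_E$ is an extension of $\Delta_D(\nu)$ by $t\Delta_D(\mu)\cong\Delta_D(\mu)$. It does not split, because a splitting would lift $\theta_E$ to a nonzero map $\Delta_D(\nu)\to\Delta_D(\mu)$.
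\end{proof}

\subsection{Sheaves on Moment Graphs}
Let $T$ be a truncation and let $A$ be $S$ or $R$. For us a \emph{sheaf} $F$ on $T$ consists of free $A$-modules $F^\mu$ of finite rank, for $\mu\in T$, almost all zero, together with $A$-linear maps
$$\rho_E:F^\mu\to F^\nu/tF^\nu$$
for the edges $E:\mu\to\nu$, where $t$ is the label of $E$. Over $S$ all data are graded. Morphisms are families of maps on stalks compatible with the $\rho_E$. For $U\subset T$, the module of sections $\Gamma(U,F)$ consists of the families $(x_\mu)_{\mu\in U}$ with $\rho_E(x_\mu)=x_\nu\bmod t$ for all edges in $U$.

We call $F$ a \emph{Braden--MacPherson sheaf}, or BM sheaf, if $\Gamma(T,F)$ surjects onto every stalk and onto $\Gamma(U,F)$ for every ideal $U$. The following is standard; see \cite[\S1.4]{BM} and \cite[\S6.2]{FW}. We recall the argument, since we need it over both rings.

\begin{lemma}\label{lem:BM}
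For each $\mu\in T$ there is an indecomposable BM sheaf $B_A(\mu)$ that is supported on $\{\succeq\mu\}$ and has stalk $A$ at $\mu$. Every BM sheaf is a finite sum of these sheaves, with shifts if $A=S$. We have $B_S(\mu)\otimes_SR\cong B_R(\mu)$. A graded sheaf $F$ is a BM sheaf if and only if $F\otimes_SR$ is one, and
$$\Hom^\bullet(F,F')\otimes_SR=\Hom(F\otimes_SR,F'\otimes_SR).$$
\end{lemma}

\begin{proof}
Let $F^{\delta\mu}$ be the image of $\Gamma(\{\prec\mu\},F)$ in $\bigoplus_{\mu\to\nu}F^\nu/tF^\nu$. By extending sections one vertex at a time, one sees that $F$ is a BM sheaf if and only if the image of $F^\mu$ in this sum is $F^{\delta\mu}$ for every $\mu$.

Construct $B_A(\mu)$ by starting with $A$ at $\mu$ and taking a projective cover of $B_A(\mu)^{\delta\mu'}$ at each $\mu'\succ\mu$, in increasing order. A free module that maps onto $F^{\delta\mu}$ is the sum of a projective cover and a free module in the kernel. This gives the decomposition of $F$, by induction over the finitely many vertices that lie in or above its support.

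The functor $-\otimes_SR$ is exact and faithful on finitely generated graded modules, and it preserves projective covers. This gives the other assertions.
\end{proof}

To $P\in\cP_T$ we attach a sheaf $\cL P$ over $R$. Its stalks are the dual modules
$$(\cL P)^\mu=\Hom(P,\Delta_R(\mu))^*.$$
By (O3), composition with $\theta_E$ is a map
$$\Hom(P,\Delta_R(\nu))/t\to\Hom(P,\Delta_R(\mu))/t.$$
Its transpose defines $\rho_E$.

\begin{theorem}\label{thm:loc}
The functor $\cL$ is an equivalence from $\cP_T$ to the category of BM sheaves on $T$ over $R$. There is a natural isomorphism $\V P\cong\Gamma(T,\cL P)$.
\end{theorem}

\begin{proof}
Define $\varepsilon_\mu:\V P\to(\cL P)^\mu$ by $\varepsilon_\mu(x)(\varphi)=(\V\varphi)(x)$.

(1) \emph{The map $\varepsilon_\mu$ is surjective.} Modulo the maximal ideal, its transpose is $\V:\Hom(P,\Delta(\mu))\to\Hom_R(\V P,\C)$. This is injective by Corollary \ref{cor:faithful}(2). Now apply Nakayama's lemma.

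(2) \emph{For every ideal $U\subset T$ the maps $\varepsilon_\mu$ induce an isomorphism}
$$\varepsilon_U:\V P_U\to\Gamma(U,\cL P).$$
For $\mu\in U$, every map $P\to\Delta_R(\mu)$ factors through $P_U$. The edge conditions hold because $\V\theta_E=\mathrm{id}$. So $\varepsilon_U$ is defined, and by (O1) it is bijective over $K$. Its source is free and its target is torsion free. As $R$ is normal, it suffices to prove bijectivity over $D=R_{\mathfrak q}$ for each prime $\mathfrak q$ of height one.

Over $D$ only the edges with label in $\mathfrak q$ impose conditions, and these edges are pairwise disjoint. Decompose $P\otimes D$ by (O1). A component that involves only one vertex of $T$ is a sum of Verma modules, and for it the claim is clear.

Now consider the component of an edge $E:\mu\to\nu$ in $T$ with label $t\in\mathfrak q$. It is an extension of copies of $\Delta_D(\nu)$ by copies of $\Delta_D(\mu)$. By Lemma \ref{lem:edge}(2) its class is a matrix over the field $D/t$. Row and column operations show that the component is a sum of copies of $X_E$, $\Delta_D(\mu)$ and $\Delta_D(\nu)$. The last module is not projective, so it does not occur. The construction of $\varepsilon_U$ is additive in $P\otimes D$, and the claim is clear for $\Delta_D(\mu)$.

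It remains to treat $X_E$. Its two projections $\pi_\mu$ and $\pi_\nu$ generate the modules of maps to $\Delta_D(\mu)$ and $\Delta_D(\nu)$, and $\pi_\mu\equiv\theta_E\pi_\nu$ modulo $t$. So both stalks are $D$, and $\rho_E$ is reduction modulo $t$. Choose a lift $x\in\Delta_D(\mu)_\nu$ of $\theta_Ev_\nu$ with $\psi(x)=1$. Then $X_E$ is free over $U(\n^-)\otimes D$ on $(tv_\mu,0)$ and $(x,v_\nu)$. The images of these vectors are $(t,0)$ and $(1,1)$, which form a basis of the sections over $\{\mu,\nu\}$. This settles the case $\mu\in U$. If $U$ contains only $\nu$, the map is the identity of $\V\Delta_D(\nu)=D$. If it contains neither vertex, both sides vanish.

Since $\V P\to\V P_U$ is surjective, (1) and (2) show that $\cL P$ is a BM sheaf.

(3) \emph{The functor $\cL$ is fully faithful.} Taking global sections gives maps
$$\Hom(P,P')\to\Hom(\cL P,\cL P')\to\Hom_R(\V P,\V P')$$
with composite $\V$. The second map is injective by (1). The composite is a map of free modules that is injective modulo the maximal ideal, by Corollary \ref{cor:faithful}(2). So it is injective with free cokernel. Hence the first map is injective with torsion free cokernel. It is bijective over $K$ by (O1), and therefore bijective.

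(4) By (3) the sheaf $\cL P(\mu)$ is indecomposable. By (O2) the least element of its support is $\mu$. So it is isomorphic to $B_R(\mu)$, and $\cL$ is essentially surjective.
\end{proof}

\subsection{Parabolic Induction and Moment Graphs}\label{sec:ind}
Let $\Lambda'\subset\Lambda$ be a block of $\lv$. Let $T'$ and $T$ be truncations of $\Lambda'$ and $\Lambda$ with $T'\subset T$. Every truncation of $\Lambda'$ lies in some truncation of $\Lambda$. The case $\lv=\g$ is allowed.

\begin{lemma}\label{lem:ind}
The functor $\Ind:\cO_{R,T'}(\lv)\to\cO_{R,T}(\g)$ is exact and fully faithful, and $\V\Ind\cong\V$. It takes Verma modules to the Verma modules with the same highest weights, and $\Ind\theta_E=\theta_E$ for every edge $E$ in $T'$.
\end{lemma}

\begin{proof}
As an $\n^-$-module, $\Ind N=U(\n^-)\otimes_{U(\n^-\cap\lv)}N$. This gives exactness and the isomorphism $\V\Ind\cong\V$. The statement on Verma modules is induction in stages. It shows that $\Ind$ lands in $\cO_{R,T}$, because $N$ is a quotient of a sum of modules with Verma flags. The statement on $\theta_E$ follows from the uniqueness in Lemma \ref{lem:edge}(1).

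The weights of $N$ lie in one coset of the root lattice of $\lv$, which is determined by $\Lambda'$. The weight spaces of $\Ind N$ for this coset add up to $1\otimes N$. Hence $\Ind$ is fully faithful.
\end{proof}

\begin{theorem}\label{thm:res}
For every $P\in\cP_T$ there is $P'\in\cP_{T'}$ with
$$\Hom_\g(P,\Ind N)\cong\Hom_\lv(P',N),$$
naturally in $N\in\cO_{R,T'}(\lv)$. This induces an isomorphism $\cL P'\cong(\cL P)|_{T'}$, natural in $P$. In particular, restriction from $T$ to $T'$ preserves BM sheaves, both over $R$ and over $S$.
\end{theorem}

\begin{proof}
Let $\mathfrak u^-$ be opposite to $\mathfrak u$. For $P=P^{[\nu]}$ the left hand side is
$$(\Ind N)_\nu=\bigoplus_{\gamma\geq0}U(\mathfrak u^-)_{-\gamma}\otimes N_{\nu+\gamma}.$$
The weights of the objects of $\cO_{R,T'}(\lv)$ have a common upper bound. So this is a finite sum of weight space functors, and it is represented by an object of $\cP_{T'}$. Passing to sums and summands gives $P'$ in general.

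Taking $N=\Delta_R(\mu)$ identifies the stalks of $\cL P'$ and $\cL P$ at $\mu\in T'$. The edge maps agree by naturality in $N$, applied to reduction modulo $t$ and to $\theta_E$, because $\Ind\theta_E=\theta_E$. The last assertion follows from Theorem \ref{thm:loc} and Lemma \ref{lem:BM}.
\end{proof}

\section{Geometric Parabolic Induction}

\subsection{Stratified Mixed Tate Motives}
Let $G\supset B\supset H$ be a connected complex reductive group with a Borel subgroup and a maximal torus. Let $X$ be a partial flag variety of $G$ or of one of its standard Levi subgroups. We write $\MT(X)=\MT_{(B)}(X)$ for the category of mixed Tate motives stratified by the Bruhat cells, in the setting of \cite{SW} and \cite[\S3.1]{Ebe}. Its weight zero part is $\cW(X)$.

Let $\mathrm{IC}_x$ be the intersection complex of the closure of the cell through the $H$-fixed point $x$. We normalize it to be $\C$ in degree zero on that cell. Let $\cS(X)$ be the category of finite sums of even shifts of the $\mathrm{IC}_x$. Its objects have stalks and costalks in even degrees.

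We use the following results of \cite{SW}, which are recalled in \cite[\S3]{Ebe}.
\begin{enumerate}
\item[(M1)] The $*$- and $!$-restrictions of an object of $\cW(X)$ to a cell are sums of objects $\mathbf 1(n)[2n]$. There is a triangulated equivalence $\MT(X)\cong K^b(\cW(X))$ that is the identity on $\cW(X)$.
\item[(M2)] The realization functor to complexes of sheaves commutes with the six operations and induces isomorphisms
$$\bigoplus_{i\in\Z}\Hom(M,N(i))\cong\Hom(\Real M,\Real N).$$
It restricts to an equivalence $\cW(X)\cong\cS(X)$.
\item[(M3)] On a cell, $\Hom(\mathbf 1,\mathbf 1(i)[j])=0$ unless $i=j=0$.
\end{enumerate}

\subsection{Flag Varieties}
Let $P,Q\supset B$ be parabolic subgroups, and let $w$ be shortest in $W_PwW_Q$. Let $Q_w\subset P$ be the standard parabolic with Weyl group $W_P\cap wW_Qw^{-1}$. Put
$$X=G/Q,\qquad Y=P/Q_w,\qquad Z=PwQ/Q,\qquad d=\ell(w).$$
Let $h:Z\to X$ be the inclusion. The map $\pr:Z\to Y$, $pwQ\mapsto pQ_w$, is Zariski locally trivial with fibre $\mathbb A^d$. The cells of $Z$ are the preimages of the cells of $Y$; see \cite[\S3.2]{Ebe}.

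Let $L\supset H$ be the Levi subgroup of $P$. The formula $\sigma(lQ_w)=lwQ$, for $l\in L$, defines a section $\sigma$ of $\pr$. The composite $\iota=h\sigma:Y\to X$ is an $H$-equivariant closed embedding. For a dominant cocharacter with centralizer $L$, the variety $\iota(Y)$ is a component of the fixed locus, and $Z$ is its attracting set.

\begin{lemma}\label{lem:gind}
The functor $\GInd_w=h_*\pr^!:\MT(Y)\to\MT(X)$ is fully faithful. Its left adjoint is $\iota^*(-d)[-2d]$, and $\iota^*$ maps $\cW(X)$ to $\cW(Y)$.
\end{lemma}

\begin{proof}
By homotopy invariance, $\pr^*:\MT(Y)\to\MT(Z)$ is fully faithful. By base change, its image contains the extensions by zero of the Tate motives on the cells, and these generate. So $\pr^*$ is an equivalence, with inverse $\sigma^*$. We have $\pr^!\cong\pr^*(d)[2d]$, and $h_*$ is fully faithful. This proves the first two assertions.

Let $M\in\cW(X)$. From $h^*M\cong\pr^*\iota^*M$ we obtain
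$$\sigma^!h^*M\cong\iota^*M(-d)[-2d].$$
So $\Real\iota^*M$ is an even shift of the hyperbolic localization $\sigma^!h^*\Real M$. By Braden's theorem \cite{Bra}, the hyperbolic localization of an intersection complex is a direct sum of shifted intersection complexes. Our complex is constructible along the cells and has stalks in even degrees. Hence it lies in $\cS(Y)$, and $\Real\iota^*M\cong\Real N$ for some $N\in\cW(Y)$.

The $*$-restrictions of $\iota^*M$ and the $!$-restrictions of $N$ to the cells are sums of objects $\mathbf 1(n)[2n]$. Filtering by cells and using (M3), we get $\Hom(\iota^*M,N(i))=0$ for $i\neq0$. By (M2) the isomorphism of realizations lifts to a map $\iota^*M\to N$. The cone of this map has zero realization, so it vanishes by (M2).
\end{proof}

\subsection{Geometric Parabolic Induction and Moment Graphs}
Here $S=H_H^\bullet(\mathrm{pt})$. The moment graph of $X$ has the $H$-fixed points as vertices. A one-dimensional orbit $E$ lies in the cell of one of its limit points $y$; let $x$ be the other one. We regard $E$ as an edge $x\to y$, labelled by the root $t$ through which $H$ acts on it, up to sign. The resulting order $\preceq$ is opposite to the Bruhat order.

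Let $\cB_X$ be the graded category whose objects are the graded BM sheaves and whose morphism spaces are $\Hom^\bullet(F,F')\otimes_S\C$. Let $\cB_X^{ev}$ consist of the evenly graded sheaves and the morphisms of degree zero. The embedding $\iota$ makes the graph of $Y$ a subgraph of that of $X$. We write $r$ for restriction to it.

Let $\cS_H(X)$ be the equivariant version of $\cS(X)$. For $F\in\cS_H(X)$ define a sheaf $\cH F$ with stalks $H_H^\bullet(\{x\},F)$ and edge maps
$$H_H^\bullet(\{x\},F)\cong H_H^\bullet(E\cup\{x\},F)\to H_H^\bullet(E,F)\cong H_H^\bullet(\{y\},F)/t.$$
Braden--MacPherson \cite[\S\S1.5--1.6]{BM} prove that $\cH(\mathrm{IC}_x)\cong B_S(x)$. They also prove that the module of global sections of $\cH F$ is $H_H^\bullet(X,F)$, which is free over $S$ with reduction $H^\bullet(X,F)$.

\begin{proposition}\label{prop:geom}
The functors $\Real$ and $\cH$ induce an equivalence $\cW(X)\cong\cB_X^{ev}$, and likewise for $Y$. These equivalences take $(1)[2]$ to $\langle2\rangle$ and $\iota^*$ to $r$.
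\end{proposition}

\begin{proof}
Let $F,F'\in\cS_H(X)$. The non-equivariant space $\Hom^\bullet(F,F')$ is concentrated in even degrees, because stalks and costalks are. So the spectral sequence
$$S\otimes\Hom^\bullet(F,F')\Rightarrow\Hom_H^\bullet(F,F')$$
degenerates. Thus $\Hom_H^\bullet(F,F')$ is free over $S$, with reduction $\Hom^\bullet(F,F')$. Consider the maps
$$\Hom_H^\bullet(F,F')\to\Hom^\bullet(\cH F,\cH F')\to\Hom_S^\bullet(H_H^\bullet(X,F),H_H^\bullet(X,F')).$$
The second is injective, since global sections generate the stalks. The composite is injective after applying $-\otimes_S\C$, since hypercohomology is faithful on $\cS(X)$ by the Erweiterungssatz \cite{Soe90}; see also \cite[\S3.4]{Ebe}. The first map is bijective over the fraction field of $S$, by the localization theorem. As in step (3) of Theorem \ref{thm:loc}, the first map is therefore bijective. Reducing modulo the maximal ideal and using (M2) gives the equivalence.

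For $F\in\cS_H(X)$, the complex underlying $\iota^*F$ lies in $\cS(Y)$ by Lemma \ref{lem:gind}. The same degeneration lifts a non-equivariant isomorphism between $\iota^*F$ and an object of $\cS_H(Y)$ to an equivariant one. So $\iota^*F\in\cS_H(Y)$. By the definition of $\cH$ we have $\cH(\iota^*F)=r\cH F$, naturally for morphisms of all degrees. This identity passes to the reductions. The statement on shifts is clear.
\end{proof}

\section{Main Results}

\subsection{Setup}
Let $\Lambda$ again be a non-critical block of a symmetrizable Kac--Moody algebra. For a truncation $T$, let $\cB_T$ be the graded category of graded BM sheaves on $T$, with morphism spaces $\Hom^\bullet(F,F')\otimes_S\C$. A \emph{$\cB_T$-module} is a contravariant functor from $\cB_T$ to finite dimensional vector spaces. A \emph{graded module} takes values in graded spaces and respects the gradings.

For each $F\in\cB_T$ choose $\Pi(F)\in\cP_T$ together with an isomorphism $\cL\Pi(F)\cong F\otimes_SR$. By Theorem \ref{thm:loc}, such a pair is unique up to unique isomorphism. By Lemma \ref{lem:BM} and (O4), the functor $M\mapsto\Hom(\Pi(-),M)$ identifies $\cO_T$ with the category of $\cB_T$-modules. We let $\cO_T^\Z$ be the category of graded modules, and $v:\cO_T^\Z\to\cO_T$ the forgetful functor.

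For $T'\subset T$ as in Section \ref{sec:ind}, restriction is a graded functor $r:\cB_T\to\cB_{T'}$. Theorem \ref{thm:res} gives natural isomorphisms
\begin{equation}\label{eq:ind}
\Hom_\g(\Pi(F),\Ind N)\cong\Hom_\lv(\Pi(rF),N).
\end{equation}
They are compatible with induction in stages, because they are built from adjunctions. In other words, $\Ind$ is the functor $r^*:N\mapsto N\circ r$.

For $\lv=\g$ this functor is the inclusion $\cO_{T'}\subset\cO_T$. We define $\cO_\Lambda^\Z$ as the direct limit of the categories $\cO_T^\Z$ along these functors $r^*$. The forgetful functors combine to $v:\cO_\Lambda^\Z\to\cO_\Lambda$. If $\Lambda$ is finite, we can simply take $T=\Lambda$.

\subsection{Graded Parabolic Induction}
A \emph{graded lift} of $\Ind$ is a functor $I:\cO_{\Lambda'}^\Z(\lv)\to\cO_\Lambda^\Z(\g)$ with isomorphisms $I\langle1\rangle\cong\langle1\rangle I$ and $vI\cong\Ind v$ that are compatible under $v\langle1\rangle=v$.

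\begin{theorem}\label{thm:graded}
Let $\Lambda$ be a non-critical block of $\g$, and let $\Lambda'\subset\Lambda$ be a block of $\lv$.
\begin{enumerate}
\item The functors $r^*$ define an exact graded lift $\Ind^\Z$ of $\Ind$.
\item For a chain of standard Levi subalgebras, the composite of these lifts is the lift of the composite.
\item Every graded lift of $\Ind$ is isomorphic to $\Ind^\Z\langle n\rangle$ for some $n\in\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Precomposition with $r$ is exact, preserves gradings and commutes with shifts. Restrictions compose, so the functors $r^*$ pass to the limit and satisfy (2). Now (1) follows from \eqref{eq:ind}.

For (3), let $I$ and $I'$ be graded lifts, and let $\varphi:vI\to vI'$ be the resulting isomorphism. Its homogeneous components are natural transformations $\varphi_n:I\to I'\langle n\rangle$, compatible with shifts. Since $\Ind$ is fully faithful, we can write $\varphi^{-1}\circ v\varphi_n=\Ind(z_n)$. Here $z_n$ is a family of endomorphisms of the modules $vN$ that commutes with all homogeneous maps of graded modules.

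For a truncation $T'$ of $\Lambda'$ and $\mu\in T'$, let $N_{T',\mu}$ be the graded module represented by $B_S(\mu)$. It lifts the projective cover of $L(\mu)$ in $\cO_{T'}$. The algebra $\End(vN_{T',\mu})$ is finite dimensional and local, so $z_n$ has a single eigenvalue on $vN_{T',\mu}$.

There is a nonzero homogeneous map $N_{T'',\mu}\to N_{T',\mu}$ whenever $T'\subset T''$. There is also one $N_{T',\nu}\to N_{T',\mu}$ for each edge $\mu\to\nu$, because $L(\nu)$ occurs in $\Delta(\mu)$. As $\Lambda'$ is connected, the eigenvalue is a number $c_n$ that depends neither on $\mu$ nor on $T'$.

Evaluate $\Ind vN_{T',\mu}$ on a BM sheaf on which it is nonzero. On the resulting finite dimensional space almost all operators $\Ind(z_n)$ vanish, and their sum is the identity. Taking traces shows that $c_n\neq0$ for some $n$. For this $n$, the endomorphism $z_n$ is invertible on all representable modules. By Yoneda's lemma it is invertible on all modules. Hence $\varphi_n$ is an isomorphism.
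\end{proof}

\subsection{Geometric Parabolic Induction and Parabolic Induction}
Now let $\g$ be reductive, and let $\Lambda$ be any block, with largest element $\lambda$. Choose a Langlands dual group with maximal torus $H$, so that $X^*(H)\otimes\C=\h$. Let $G$ be the identity component of the centralizer of $\exp(2\pi i\lambda)\in H$. Its roots are the coroots $\beta^\vee$ with $\langle\lambda,\beta^\vee\rangle\in\Z$. The positive ones define $B$.

The Weyl group $W$ of $G$ is the integral Weyl group of $\lambda$, and $\Lambda=W\cdot\lambda$. The stabilizer of $\lambda$ is $W_Q$ for a parabolic subgroup $Q\supset B$. The integral coroots of $\lv$ are cut out by a linear form that is nonnegative on all positive coroots. So they are the roots of the Levi subgroup of a parabolic $P\supset B$.

The blocks of $\lv$ in $\Lambda$ are the sets $\Lambda'=W_Pw\cdot\lambda$, with $w$ shortest in $W_PwW_Q$. The bijection $xQ\mapsto x\cdot\lambda$ identifies the moment graph of $X=G/Q$ with that of $\Lambda$. It identifies the subgraph of $Y=P/Q_w$ with that of $\Lambda'$. Moreover, $Y$ is the variety that the same recipe attaches to $\lv$ and $\Lambda'$.

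The sheaves $B_S(\mu)$ are evenly graded. Let $\cO_\Lambda^{\Z,ev}$ consist of the graded modules whose values on them are evenly graded. Taking degree zero parts embeds this category fully faithfully into the contravariant functors on $\cB_X^{ev}$. Its projective objects are the representable ones. Since $\cO_\Lambda$ has finite global dimension, (M1) and Proposition \ref{prop:geom} give an equivalence
$$\kappa_X:\MT(X)\cong K^b(\cW(X))\cong K^b(\cB_X^{ev})\cong D^b(\cO_\Lambda^{\Z,ev}).$$
We define $\kappa_Y$ in the same way.

\begin{theorem}\label{thm:main}
For all blocks $\Lambda'\subset\Lambda$ there are isomorphisms of triangulated functors
$$\kappa_X\GInd_w\cong\Ind^\Z\langle2\ell(w)\rangle\,\kappa_Y\qquad\text{and}\qquad v\kappa_X\GInd_w\cong\Ind v\kappa_Y.$$
\end{theorem}

\begin{proof}
Put $d=\ell(w)$. Let $M\in\cW(X)$ and $N\in\cW(Y)$. By Lemma \ref{lem:gind},
$$\Hom(\kappa_XM,\kappa_X\GInd_wN[n])\cong\Hom(\iota^*M,N(d)[2d][n]),$$
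and both $\iota^*M$ and $N(d)[2d]$ have weight zero. By (M1) this space vanishes for $n\neq0$. The objects $\kappa_XM$ run through all projectives, so $\kappa_X\GInd_wN$ is a module placed in cohomological degree zero.

For $n=0$, Proposition \ref{prop:geom} identifies the right hand side with
$$\Hom(r\kappa_XM,\kappa_YN\langle2d\rangle)=\Hom(\kappa_XM,\Ind^\Z\kappa_YN\langle2d\rangle).$$
These identifications are natural in $M$ and $N$. Hence $\kappa_X\GInd_w$ and $\Ind^\Z\langle2d\rangle\kappa_Y$ have isomorphic restrictions to $\cW(Y)$.

The first of these functors is fully faithful by Lemma \ref{lem:gind}. Give $\mathrm{IC}_y[2n]\in\cS(Y)\cong\cW(Y)$ the degree $d_y-2n$, where $d_y$ is the dimension of the cell of $y$. The objects $\mathrm{IC}_y[d_y]$ are simple perverse sheaves, so this makes $\cW(Y)$ an Orlov category in the sense of the appendix. Lemma \ref{lem:orlov} now gives the first isomorphism. Applying $v$ and Theorem \ref{thm:graded} gives the second.
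\end{proof}

It remains to compare $v\kappa_X$ with the functor of \cite{SW} and \cite{Ebe}. Let $P_0\in\cO_\Lambda$ be the antidominant projective. Soergel's Endomorphismensatz and Borel's description of cohomology identify $\End(P_0)$ with $H^\bullet(X)$. Their functor is obtained by applying $K^b$ to a functor from $\cW(X)$ to projective modules. The latter is characterized by the property that its composite with $\Hom(P_0,-)$ is hypercohomology, as a functor to $H^\bullet(X)$-modules. This is a characterization because $\Hom(P_0,-)$ is fully faithful on projectives \cite{Soe90}.

\begin{proposition}\label{prop:compare}
The functor $v\kappa_X$ has this property. In particular, $\cO_\Lambda^\Z$ is the usual graded category $\cO$, and for integral $\Lambda$ the functor $v\kappa_X$ is isomorphic to the one in \cite[\S4.2]{Ebe}. The same holds for $Y$.
\end{proposition}

\begin{proof}
The constant sheaf on $X$ is the intersection complex of the open cell, so $v\kappa_X(\mathbf 1)\cong P_0$. For $M\in\cW(X)$ we get
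$$\Hom(P_0,v\kappa_XM)\cong\Hom^\bullet(\C_X,\Real M)=H^\bullet(X,\Real M).$$
This is linear for the isomorphism $\End(P_0)\cong H^\bullet(X)$ induced by $v\kappa_X$. We must check that this isomorphism is Soergel's.

The centre of $U(\g)$ surjects onto $\End(P_0)$. Let a central element $z$ act on $\Delta(\mu)$ by $\chi(\mu)$, and put $f(\tau)=\chi(\lambda+\tau)\in S^{W_Q}$. Soergel's identification sends $z$ to the Borel class of $f$. This is the reduction of the equivariant class whose restriction to the fixed point $xQ$ is $xf$. On the other hand, $z$ acts on $\Delta_R(x\cdot\lambda)$ by
$$\chi(x\cdot\lambda+\tau)=\chi(\lambda+x^{-1}\tau)=xf.$$
So $\cL$ turns $z$ into multiplication by $xf$ on the stalk at $xQ$. This is also how the equivariant class acts after applying $\cH$.
\end{proof}

\begin{corollary}\label{cor:soergel}
Identify $D^b(\cO_\Lambda(\g))$ and $D^b(\cO_{\Lambda'}(\lv))$ with the bounded homotopy categories of Soergel modules over $H^\bullet(X)$ and $H^\bullet(Y)$. Then $\Ind$ is right adjoint to the termwise application of
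$$H^\bullet(X,F)\mapsto H^\bullet(Y,\iota^*F),\qquad F\in\cS(X).$$
\end{corollary}

\begin{proof}
By \eqref{eq:ind}, the left adjoint of the exact functor $\Ind$ is given by $r$ on projectives. So its derived functor is $K^b(r)$. Propositions \ref{prop:geom} and \ref{prop:compare} identify $r$ with the stated functor.
\end{proof}

\appendix
\section{Some Category Theory}
Let $\cA$ be a $\C$-linear Krull--Schmidt category with finite dimensional morphism spaces and an integer valued function $\deg$ on its indecomposable objects. Following \cite{AR}, we call $\cA$ an \emph{Orlov category} if $\End(A)=\C$ for every indecomposable $A$, and $\Hom(A,A')=0$ for non-isomorphic indecomposables with $\deg A\leq\deg A'$.

We use the following special case of \cite[Theorem 4.7]{AR}: if $\cA$ is an Orlov category, then a triangulated endofunctor of $K^b(\cA)$ whose restriction to $\cA$ is isomorphic to the inclusion is isomorphic to the identity.

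\begin{lemma}\label{lem:orlov}
Let $\cA$ be an Orlov category, and let $I,I':K^b(\cA)\to\mathcal D$ be triangulated functors with $I|_\cA\cong I'|_\cA$. If $I$ is fully faithful, then $I\cong I'$.
\end{lemma}

\begin{proof}
Let $A,A'\in\cA$. The map $\Hom(A,A'[n])\to\Hom(I'A,I'A'[n])$ is bijective for $n=0$, because $I'|_\cA\cong I|_\cA$. For $n\neq0$ both sides vanish, because $I$ is fully faithful. By d\'evissage $I'$ is fully faithful.

The essential images of $I$ and $I'$ are both equal to the triangulated subcategory generated by $I(\cA)$. So $(I')^{-1}I$ is a triangulated endofunctor of $K^b(\cA)$ whose restriction to $\cA$ is isomorphic to the inclusion. It is therefore isomorphic to the identity.
\end{proof}

\end{document}
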